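\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\IC}{\mathbf{C}}
\newcommand{\IZ}{\mathbf{Z}}
\newcommand{\IN}{\mathbf{N}}
\newcommand{\IQ}{\mathbf{Q}}
\newcommand{\IF}{\mathbf{F}}
\newcommand{\IP}{\mathbf{P}}
\newcommand{\Op}{\mathcal{O}_p}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dist}{\mathrm{dist}_p}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ssm}{\smallsetminus}

\begin{document}
\title[The $p$-adic Approximation Exponent of CM Points]{The $p$-adic Approximation Exponent of CM Points in a Power of a Modular Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

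\begin{abstract}
Habegger showed that ordinary CM points outside a subvariety of $Y(1)^n$ over $\IC_p$ stay at a positive distance from it. He asked whether arbitrary CM points stay at a distance bounded from below by a negative power of their discriminant. We show that this is false, and that no other function of the discriminant works. On the other hand, we prove that it is true for almost all complete intersections of codimension $c$ over the unramified quadratic extension of $\IQ_p$. The best exponent for them is $3n/(4c)$, and we find the Hausdorff dimension of the set of those that need a larger one. We do not decide the question for a given subvariety defined over a number field.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime and $\Op$ is the ring of integers of $\IC_p$. The conjecture of Tate and Voloch \cite{TV} keeps the torsion points of a semi-abelian variety $p$-adically away from any subvariety that does not contain them. Habegger \cite{Habegger} proved the corresponding statement for ordinary CM points of $Y(1)^n$, and Qiu \cite{Qiu} extended it to products of Siegel moduli spaces. We refer to Voloch \cite{Voloch} for a survey.

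We identify $Y(1)$ with the affine line over $\IC_p$. A CM point $x=(x_1,\ldots,x_n)$ is a tuple of singular moduli. We write $\Delta(x_i)$ for the discriminant of the order attached to $x_i$ and put
$$D(x)=\max\{|\Delta(x_1)|,\ldots,|\Delta(x_n)|\}.$$
If $X\subset Y(1)^n$ is Zariski closed with ideal $I$ and $x\in\Op^n$, we set
$$\dist(x,X)=\sup\{|f(x)|_p;\ f\in I\cap\Op[X_1,\ldots,X_n]\}.$$
The symbol $|\cdot|_p$ also denotes the sup-norm of vectors and the Gauss norm of polynomials. The function $\dist(\cdot,X)$ is $1$-Lipschitz and vanishes exactly on $X$.

The statement fails for CM points with supersingular reduction. For odd $p\equiv2 \bmod 3$, Habegger constructed infinitely many singular moduli $x\neq0$ with $|x|_p\ll|\Delta(x)|^{-1/2}$. He then asked if for every subvariety $X$ over $\IC_p$ there are $\kappa,\lambda>0$ such that
\begin{equation}\label{eq:question}
\dist(x,X)\ge\kappa D(x)^{-\lambda}\quad\text{for all CM points }x\notin X(\IC_p).
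\end{equation}
Let $\lambda(X)\in[0,\infty]$ be the infimum of the $\lambda>0$ for which (\ref{eq:question}) holds with some $\kappa>0$. Herrero, Menares, and Rivera-Letelier proved that $\lambda(\{\alpha\})$ is finite if $\alpha$ is a singular modulus, see Proposition 4.1 \cite{HMR}. They conjectured the same for all algebraic numbers $\alpha$.

In the generality in which it was posed, the question has a negative answer. The degree, dimension, and singularities of $X$ play no role in this.

\begin{theorem}\label{thm:negative}
Let $X\subsetneq Y(1)^n$ be a subvariety that meets $\Op^n$ and let $\psi:\IN\to(0,1]$ be any function. There exist $t\in\Op^n$ and infinitely many CM points $x$ with
$$0<\dist(x,X+t)<\psi(D(x)).$$
In particular, some translate of $X$ has $\lambda=\infty$.
\end{theorem}

Our main result shows that such subvarieties are rare and gives the exponent of a typical one. Let $K$ be the unramified quadratic extension of $\IQ_p$ and $R$ its ring of integers. Let $\cA\subset\Op$ be the set of accumulation points of singular moduli. We write $\cU$ for the set of $\alpha\in R\ssm\{0,1728\}$ that have a neighborhood in $\IC_p$ in which $\cA$ and $R$ coincide. By Lemma \ref{lem:U}, this open subset of $R$ is non-empty. It contains every $\alpha\in R$ whose reduction is a supersingular invariant other than $0$ and $1728$.

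We fix integers $1\le c\le n$ and $d_1,\ldots,d_c\ge1$. Let $\cP\cong R^N$ be the module of tuples $f=(f_1,\ldots,f_c)$ with $f_i\in R[X_1,\ldots,X_n]$ and $\deg f_i\le d_i$. It carries a Haar measure and has Hausdorff dimension $2N$. Let $X_f\subset Y(1)^n$ be the set of zeros of $f$. If $c<n$, then $X_f$ is irreducible of codimension $c$ for almost all $f$. The tuples that have a zero in $\cU^n$ at which their Jacobian has rank $c$ form a non-empty open subset $\cP^\circ\subset\cP$.

\begin{theorem}\label{thm:metric}
Let $\lambda_0=3n/(4c)$.
\begin{enumerate}
\item[(i)] We have $\lambda(X_f)\le\lambda_0$ for almost all $f\in\cP$, and $\lambda(X_f)=\lambda_0$ for almost all $f\in\cP^\circ$.
\item[(ii)] If $\lambda_0\le\lambda<\infty$, then $\{f\in\cP;\ \lambda(X_f)\ge\lambda\}$ has Hausdorff dimension
$$2N-2c+\frac{3n}{2\lambda}.$$
\end{enumerate}
\end{theorem}

So the exponent in (\ref{eq:question}) has to grow linearly in $n$, already for typical hyperplanes.

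For points of $Y(1)$ we obtain statements without an exceptional set. Put $e(0)=3$, $e(1728)=2$, and $e(\alpha)=1$ for all other $\alpha$.

\begin{theorem}\label{thm:points}
Let $\alpha\in\Op$.
\begin{enumerate}
\item[(i)] If $\alpha\notin\cA$, then $\lambda(\{\alpha\})=0$.
\item[(ii)] If $\alpha$ is a singular modulus with supersingular reduction, then $\alpha\in\cA$ and $\lambda(\{\alpha\})=e(\alpha)/2$. Inequality (\ref{eq:question}) holds with this exponent.
\item[(iii)] If $\alpha\in\cA$ is not a singular modulus, then $\lambda(\{\alpha\})\ge3/4$.
\end{enumerate}
\end{theorem}

Thus the true exponent in Habegger's example $X=\{0\}$ is $3/2$. Unlike him, we do not ask that the discriminants be fundamental. Moreover, no point has an exponent strictly between $1/2$ and $3/4$, and the value $1/2$ characterizes complex multiplication in $\cA\ssm\{0,1728\}$.

These results fall short of the arithmetically most interesting case. Apart from Theorem \ref{thm:points}, they say nothing about the finiteness of $\lambda(X)$ for a given $X$ defined over a number field. Our arguments use measure and category, and so they cannot see a countable set of subvarieties.

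The proofs rest on Proposition \ref{prop:chart}. Away from $0$ and $1728$, it identifies $\cA$ locally with an open subset of $\IP^2(\IQ_p)$ by a bi-Lipschitz map. Singular moduli become the rational points, and their discriminants become comparable to the square of the height. The link between $p$-adic distances of singular moduli and quaternion orders goes back to Gross and Zagier \cite{GZ}. The use of the theory of Gross and Hopkins \cite{GH} and of fixed points of quaternions to describe accumulation of CM points is due to Herrero, Menares, and Rivera-Letelier \cite{HMRII,HMR}. What we need in addition is a two-sided estimate. Metric approximation by rational points in $\IQ_p^2$ is classical, see Lutz \cite{Lutz}. Lemma \ref{lem:net} provides a regular system in the spirit of Baker and Schmidt \cite{BS}. We pass from points to subvarieties by a second moment argument, and from measure to dimension by the Mass Transference Principle of Beresnevich and Velani \cite{BV}.

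Section \ref{sec:deform} collects the deformation theory we use, and Section \ref{sec:chart} constructs the charts. In Section \ref{sec:plane} we count rational points in the $p$-adic plane. Theorems \ref{thm:negative} and \ref{thm:points} are proved in Section \ref{sec:points}, and Theorem \ref{thm:metric} in Section \ref{sec:ci}.

\section{Deforming Supersingular Elliptic Curves}\label{sec:deform}

Any supersingular invariant is the $j$-invariant of an elliptic curve $E_0$ over $\IF_{p^2}$ whose Frobenius endomorphism is multiplication by $p$. We fix such a curve. All its endomorphisms are defined over $\IF_{p^2}$. They form a maximal order $\cM$ in the quaternion algebra $B$ over $\IQ$ that ramifies at $p$ and $\infty$. We write $\cM_p=\cM\otimes\IZ_p$ and $B_p=B\otimes\IQ_p$.

By the theorem of Serre and Tate, $E_0$ and its formal group have the same deformation ring $R[[u]]$. Let $\mathbf{D}=\{u\in\IC_p;\ |u|_p<1\}$, and let $E_u$ be the fiber of the universal deformation above $u\in\mathbf{D}$. Discs and balls will always be closed and of positive radius.

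We need four known facts. For (D1) and the theorem of Serre and Tate see \S\S2.9 and 8.2 \cite{KM}. For the statements on formal groups behind (D2)--(D4) see \S\S14, 19, and 23 \cite{GH}.

\begin{enumerate}
\item[(D1)] The $j$-invariant of $E_u$ is a series $j\in R[[u]]$. It identifies the residue disc of $j(E_0)$ with the quotient of $\mathbf{D}$ by $\Aut(E_0)/\{\pm1\}$. Its ramification index at $u$ is $\#\Aut(E_u)/2=e(j(u))$. If $j(E_0)\neq0,1728$, then the linear coefficient of $j$ is a unit.
\item[(D2)] The group $\cM_p^\times$ acts on $\mathbf{D}$ by analytic automorphisms. If $u$ is algebraic over $K$, then reduction embeds $\End(E_u)$ in $\cM$. An element $g\in\cM\cap\cM_p^\times$ lies in $\End(E_u)$ if and only if $gu=u$.
\item[(D3)] Any disc in $\mathbf{D}$ is stable under $1+p^k\cM_p$ for some $k\ge1$.
\item[(D4)] There are an embedding $B_p\subset\mathrm{Mat}_2(K)$ and an \'etale rigid analytic map $\pi:\mathbf{D}\to\IP^1$, defined over $K$, that is equivariant for $\cM_p^\times$.
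\end{enumerate}

The elements of $\cM$ of reduced trace zero form a lattice, which we identify with $\IZ^3$. So $\IQ_p^3$ is the space of elements of trace zero in $B_p$. The reduced norm $\Nrd$ is a positive definite form on $\IZ^3$, and it is anisotropic over $\IQ_p$.

If $\xi,\xi'\in\IP^2(\IQ_p)$ are represented by $b,b'$ with $|b|_p=|b'|_p=1$, we put
$$d(\xi,\xi')=|b\wedge b'|_p.$$
The representatives can be chosen with $|b-b'|_p\le d(\xi,\xi')$. The height $H(\xi)$ of $\xi\in\IP^2(\IQ)$ is the real sup-norm of a primitive representative $b\in\IZ^3$. We have $\Nrd(b)\asymp H(\xi)^2$.

\section{Singular Moduli as Rational Points}\label{sec:chart}

A point $\xi\in\IP^2(\IQ_p)$ acts on $\IP^1(\IC_p)$ through (D4). If it is represented by $b=\left(\begin{smallmatrix}b_1&b_2\\ b_3&-b_1\end{smallmatrix}\right)$, then its fixed points are the roots of
$$q_b=b_3X^2-2b_1XY-b_2Y^2.$$
This form has discriminant $-4\Nrd(b)$. We write $[z,z']$ for the chordal distance on $\IP^1(\IC_p)$. It is an ultrametric bounded by $1$.

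\begin{lemma}\label{lem:fixed}
There is $\delta_0>0$ with the following properties for all $\xi,\xi'\in\IP^2(\IQ_p)$. The implied constants do not depend on $\xi,\xi'$.
\begin{enumerate}
\item[(i)] The point $\xi$ has two fixed points, and their distance is at least $\delta_0$.
\item[(ii)] If $\xi$ fixes $z$, then $\xi'$ fixes some $z'$ with $[z,z']\ll d(\xi,\xi')$.
\item[(iii)] If $\xi$ fixes $z$, if $\xi'$ fixes $z'$, and if $[z,z']<\delta_0$, then $[z,z']\asymp d(\xi,\xi')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=d(\xi,\xi')$ and choose representatives of norm $1$ with $|b-b'|_p\le d$. The map $b\mapsto q_b$ is linear and injective, so $|q_b|_p\asymp1$. Anisotropy and compactness give $|\Nrd(b)|_p\asymp1$. Let $z,w$ be the roots of $q_b$ and $z',w'$ those of $q_{b'}$. By Gauss's Lemma,
$$|4\Nrd(b)|_p=|q_b|_p^2\,[z,w]^2,$$
which proves (i).

Evaluating $q_{b'}=q_b+q_{b'-b}$ at coordinates of norm $1$ for $z$ and $w$ yields
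\begin{equation}\label{eq:eval}
[z,z'][z,w']\ll d\quad\text{and}\quad[w,z'][w,w']\ll d.
\end{equation}
By (i), one of $[z,z']$ and $[z,w']$ is at least $\delta_0$. This gives (ii).

In the situation of (iii), both $[z,w']$ and $[w,z']$ are at least $\delta_0$. So (\ref{eq:eval}) implies $[z,z']\ll d$ and $[w,w']\ll d$. Let $(\cdot,\cdot)$ be the symmetric bilinear form with $(b,b)=\Nrd(b)$. The resultant of our two forms is
$$\mathrm{Res}(q_b,q_{b'})=-4\left(\Nrd(b)\Nrd(b')-(b,b')^2\right).$$
The expression in parentheses is the value at $b\wedge b'$ of the ternary form adjoint to $\Nrd$. This form is similar to $\Nrd$ and therefore anisotropic over $\IQ_p$. So $|\mathrm{Res}(q_b,q_{b'})|_p\asymp d^2$. On the other hand,
$$|\mathrm{Res}(q_b,q_{b'})|_p=|q_b|_p^2|q_{b'}|_p^2\,[z,z'][z,w'][w,z'][w,w']\ll[z,z']\,d.$$
We conclude $[z,z']\gg d$.
\end{proof}

\begin{proposition}\label{prop:chart}
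Let $\alpha\in\Op$ have supersingular reduction. There exist arbitrarily small discs $W\subset\IC_p$ around $\alpha$ with the following property. There are a compact open, possibly empty, set $\Omega\subset\IP^2(\IQ_p)$ and a continuous map $\varphi:\Omega\to W$ such that
\begin{enumerate}
\item[(i)] the singular moduli in $W$ are the $\varphi(\xi)$ with $\xi\in\Omega\cap\IP^2(\IQ)$, and for these points $|\Delta(\varphi(\xi))|\asymp H(\xi)^2$;
\item[(ii)] we have $\cA\cap W=\varphi(\Omega)$;
\item[(iii)] if $\alpha=\varphi(\xi_0)$, then $|\varphi(\xi)-\alpha|_p\asymp d(\xi,\xi_0)^{e(\alpha)}$ for all $\xi\in\Omega$;
\item[(iv)] if $e(\alpha)=1$, then $|\varphi(\xi)-\varphi(\xi')|_p\asymp d(\xi,\xi')$ for all $\xi,\xi'\in\Omega$.
\end{enumerate}
The implied constants do not depend on $\xi,\xi'$.
\end{proposition}

\begin{proof}
We take $E_0$ with $j(E_0)$ the reduction of $\alpha$, and $u_0\in\mathbf{D}$ with $j(u_0)=\alpha$. Let $U\subset\mathbf{D}$ be a sufficiently small disc around $u_0$. By (D4), $\pi$ maps $U$ isomorphically onto a disc of diameter less than $\delta_0$ and multiplies distances by a constant. By (D1), $W=j(U)$ is a disc, and $|j(u)-\alpha|_p$ is a constant multiple of $|u-u_0|_p^{e(\alpha)}$ on $U$. If $e(\alpha)=1$, then $j:U\to W$ is an isomorphism that multiplies distances by a constant.

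Let $\Omega$ be the set of $\xi$ that have a fixed point in $\pi(U)$. By Lemma \ref{lem:fixed}(ii) it is a union of balls of a fixed radius, so it is compact and open. The fixed point in $\pi(U)$ is unique by Lemma \ref{lem:fixed}(i). We write it as $\pi(\theta(\xi))$ with $\theta(\xi)\in U$. Lemma \ref{lem:fixed}(iii) gives
\begin{equation}\label{eq:theta}
|\theta(\xi)-\theta(\xi')|_p\asymp d(\xi,\xi').
\end{equation}
So $\varphi=j\circ\theta$ satisfies (iii) and (iv) and has finite fibers.

Suppose that $u\in U$ and that $j(u)$ is a singular modulus. Then $u$ is algebraic over $K$, and $\End(E_u)$ contains some $b\neq0$ of trace zero. By (D2) the unit $1+pb$ fixes $u$. Hence $b$ fixes $\pi(u)$, and $u=\theta(\xi)$ for the rational point $\xi$ that $b$ represents.

Conversely, let $\xi\in\Omega$ be represented by a primitive $b\in\IZ^3$ and put $u=\theta(\xi)$. Then $\pi(u)$, and with it $u$, is algebraic over $K$. We fix $k$ for $U$ as in (D3). The point $(1+p^kb)u$ lies in $U$ and has the same image under $\pi$ as $u$, so it equals $u$. Now (D2) implies $p^kb\in\End(E_u)$. Thus $j(u)$ is a singular modulus and
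$$\IZ[p^kb]\subset\End(E_u)\subset\IQ(b)\cap\cM.$$
The element $\sqrt{\Delta(j(u))}$ of $\End(E_u)$ has trace zero, so it is an integer multiple of $b$. We obtain
$$\Nrd(b)\le|\Delta(j(u))|\le4p^{2k}\Nrd(b),$$
and (i) follows.

The compact set $\varphi(\Omega)$ contains all singular moduli in $W$, so it contains $\cA\cap W$. Every point of $\Omega$ is a limit of pairwise distinct rational points, and $\varphi$ has finite fibers. This gives the other inclusion in (ii).
\end{proof}

Distinct ordinary singular moduli have distance at least $p^{-6/(p-1)}$ by \S6 \cite{Habegger}. So all points of $\cA$ have supersingular reduction, and the proposition applies to them.

\begin{lemma}\label{lem:U}
The set $\cU$ is non-empty. It contains all $\alpha\in R$ whose reduction is a supersingular invariant other than $0$ and $1728$.
\end{lemma}

\begin{proof}
We fix $E_0$ and claim that $j(u_0)\in\cU$ if $u_0\in pR$ and $j(u_0)\neq0,1728$. Both assertions follow from this claim by (D1).

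We keep the notation of the previous proof. For $z\in\IP^1(K)$, the condition $q_b(z)=0$ amounts to two $\IQ_p$-linear equations in $b\in\IQ_p^3$. So $z$ is fixed by some $\xi$. As $\pi$ is defined over $K$, we find $U\cap K\subset\theta(\Omega)$. In particular, $u_0=\theta(\xi_0)$ for some $\xi_0\in\Omega$.

The roots of $q_b$ lie in $\IP^1(K)$ if and only if $-\Nrd(b)$ is a square in $K$. This is an open condition on $\xi$, and it holds at $\xi_0$. By (\ref{eq:theta}) it holds on all of $\Omega$ once we shrink $U$. The restrictions of $\pi$ and $j$ to $U$ are isomorphisms onto their images and are defined over $K$. Hence $\theta(\Omega)=U\cap K$ and $\cA\cap W=\varphi(\Omega)=R\cap W$.
\end{proof}

\section{Counting in the $p$-adic Plane}\label{sec:plane}

For $m\ge1$, the balls of radius $p^{-m}$ in $\IP^2(\IQ_p)$ are the fibers of reduction to $\IP^2(\IZ/p^m\IZ)$.

\begin{lemma}\label{lem:plane}
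The following statements hold.
\begin{enumerate}
\item[(i)] If $\xi_0\in\IP^2(\IQ_p)$ is not rational, there are rational points $\xi$ arbitrarily close to $\xi_0$ with $d(\xi,\xi_0)\le H(\xi)^{-3/2}$.
\item[(ii)] Let $m\ge1$ and $0<\eta\le1$. With at most $54\eta^3p^{2m}$ exceptions, every ball of radius $p^{-m}$ contains a rational point of height at most $2\eta^{-2}p^{2m/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_0$ be represented by $b_0$ with $|b_0|_p=1$. The vectors in $\IZ^3$ that are congruent to a multiple of $b_0$ modulo $p^m$ form a lattice $\Lambda$ of determinant $p^{2m}$. It depends only on the ball of radius $p^{-m}$ around $\xi_0$.

Suppose that $v\in\Lambda\ssm\{0\}$ has real sup-norm at most $\eta p^{2m/3}$. We write $v=p^sv'$ with $v'\in\IZ^3\ssm p\IZ^3$. Then $s\le2m/3$, and the point $\xi$ represented by $v$ satisfies
\begin{equation}\label{eq:short}
H(\xi)\le|v'|_\infty\le\eta p^{2m/3-s}\quad\text{and}\quad d(\xi,\xi_0)\le p^{s-m}.
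\end{equation}
If $\eta=1$, such a $v$ exists by Minkowski's First Theorem. Then (\ref{eq:short}) gives $d(\xi,\xi_0)\le\min\{H(\xi)^{-3/2},p^{-m/3}\}$. We obtain (i) on letting $m\to\infty$.

For (ii), call a ball exceptional if its lattice contains a vector $v$ as above. For given $s$ there are at most $27\eta^3p^{2m-3s}$ non-zero vectors $v'$ as in (\ref{eq:short}). Each lies within distance $p^{s-m}$ of exactly $p^{2s}$ balls of radius $p^{-m}$. Summing over $s\ge0$, we find at most $54\eta^3p^{2m}$ exceptional balls.

For any other ball, the first minimum of $\Lambda$ exceeds $\eta p^{2m/3}$. By Minkowski's Second Theorem the third minimum is at most $\eta^{-2}p^{2m/3}$. So $\Lambda$ is generated by vectors of sup-norm at most $2\eta^{-2}p^{2m/3}$. One of them is not divisible by $p$, since $\Lambda\not\subset p\IZ^3$. It represents a point of our ball.
\end{proof}

From now on, the radii of balls in $R^k$ are integer powers of $p$ unless stated otherwise. A ball of radius $r$ has Haar measure $r^{2k}$.

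\begin{lemma}\label{lem:net}
Let $V\subset\cU$ be a ball of $R$. There is $C>0$ such that for all sufficiently small $r$, at least half of the balls of radius $r$ in $V$ contain a singular modulus $x$ with $|\Delta(x)|\le Cr^{-4/3}$.
\end{lemma}

\begin{proof}
As $V$ is compact, we can split it into finitely many smaller balls. So we may assume $V\subset W$, with $W,\Omega,\varphi$ as in Proposition \ref{prop:chart} and $\varphi:\Omega\to R\cap W$ a bi-Lipschitz bijection. There is then a constant $a\in\IN$ such that, for small $r$, any ball of radius $r$ in $V$ contains the image of a ball of radius $p^{-m}=p^{-a}r$ in $\Omega$. Distinct balls in $V$ lead to distinct balls in $\Omega$.

We fix $\eta$ so small that $54\eta^3p^{2a}$ is less than half the measure of $V$. By Lemma \ref{lem:plane}(ii), at least half of the balls of radius $r$ in $V$ contain some $\varphi(\xi)$ with $\xi$ rational and $H(\xi)\ll r^{-2/3}$. We conclude using Proposition \ref{prop:chart}(i).
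\end{proof}

In the other direction,
\begin{equation}\label{eq:count}
\#\{x\in Y(1)^n(\IC_p)\text{ a CM point};\ D(x)\le T\}\ll T^{3n/2}.
\end{equation}
Indeed, singular moduli correspond to reduced primitive forms $AX^2+A'XY+A''Y^2$. If the discriminant has absolute value at most $T$, then $|A'|\le A\le T^{1/2}$ and $A''\le T/A$.

\section{Approximating Points and Translates}\label{sec:points}

\begin{proof}[Proof of Theorem \ref{thm:points}]
We have $\dist(x,\{\alpha\})=|x-\alpha|_p$, so (i) is clear. In the other two cases $\alpha$ has supersingular reduction. Proposition \ref{prop:chart} shows $\alpha\in\cA$ and $\alpha=\varphi(\xi_0)$ for some $\xi_0\in\Omega$. Only the singular moduli in $W$ affect $\lambda(\{\alpha\})$.

In (ii) we may take $\xi_0$ rational, with primitive representative $b_0\in\IZ^3$. If $b\in\IZ^3$ is primitive and represents $\xi\neq\xi_0$, then $b\wedge b_0$ is a non-zero integer vector. Hence
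$$d(\xi,\xi_0)\ge\frac1{2H(\xi)H(\xi_0)}.$$
This is sharp up to a constant factor. To see this, complete $b_0$ to a basis $b_0,b_0',b_0''$ of $\IZ^3$. The point represented by $b_0+p^mb_0'$ has distance $p^{-m}$ from $\xi_0$ and height $O(p^m)$. Parts (i) and (iii) of Proposition \ref{prop:chart} now give $|x-\alpha|_p\gg|\Delta(x)|^{-e(\alpha)/2}$ for all singular moduli $x\neq\alpha$, and the reverse inequality for infinitely many of them.

In (iii) the point $\xi_0$ is not rational and $e(\alpha)=1$. Lemma \ref{lem:plane}(i) and the same proposition give infinitely many singular moduli $x$ with $0<|x-\alpha|_p\ll|\Delta(x)|^{-3/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:negative}]
We fix $a\in X(\IC_p)\cap\Op^n$ and a ball $V\subset\cU$. For $s\in V^n$ let $X_s=X+(s-a)$. Then $\dist(x,X_s)=\dist(a+x-s,X)$ is continuous in $s$. So for each $T\in\IN$ the set
$$O_T=\{s\in V^n;\ 0<\dist(x,X_s)<\psi(D(x))\text{ for a CM point $x$ with }D(x)\ge T\}$$
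is open.

It is also dense. By Lemma \ref{lem:net}, any ball in $V^n$ contains infinitely many CM points, and hence one point $x$ with $D(x)\ge T$. Every neighborhood of $0$ in $R^n$ is Zariski dense. So there are arbitrarily small $v\in R^n$ with $a+v\notin X(\IC_p)$. For $s=x-v$ we have $0<\dist(x,X_s)\le|v|_p$. If $v$ is small enough, then $s$ lies in $O_T$ and in the given ball.

By the Baire Category Theorem, some $s$ lies in all $O_T$. We take $t=s-a$. The last assertion follows on taking $\psi(T)=2^{-T}$.
\end{proof}

\section{Approximating Complete Intersections}\label{sec:ci}

We write elements of $\cP$ as $f=g+t$, where $t\in R^c$ is the tuple of constant terms and $g\in R^{N-c}$ is the rest. Recall that $\lambda_0=3n/(4c)$.

\begin{lemma}\label{lem:upper}
If $0<\lambda<\infty$, then $\{f\in\cP;\ \lambda(X_f)\ge\lambda\}$ has Hausdorff dimension at most $2N-2c+3n/(2\lambda)$.
\end{lemma}

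\begin{proof}
Let $0<\lambda'<\lambda$. The $f_i$ have integral coefficients and vanish on $X_f$, so $|f(x)|_p\le\dist(x,X_f)$. If $\lambda(X_f)\ge\lambda$, then $f$ therefore lies in
$$Z_x=\{f\in\cP;\ |f(x)|_p\le D(x)^{-\lambda'}\}$$
for infinitely many CM points $x$.

Let $\epsilon=D(x)^{-\lambda'}$. If $g+t$ and $g'+t'$ lie in $Z_x$ and $|g-g'|_p\le\epsilon$, then $|t-t'|_p\le\epsilon$, because $x\in\Op^n$. So $Z_x$ is covered by $O(\epsilon^{-2(N-c)})$ balls of diameter at most $\epsilon$. By (\ref{eq:count}), the sum
$$\sum_xD(x)^{-\lambda'(s-2N+2c)}$$
converges if $s>2N-2c+3n/(2\lambda')$. For such $s$ our set has $s$-dimensional Hausdorff measure zero. We let $\lambda'$ tend to $\lambda$.
\end{proof}

For the lower bounds we work near a given $f_*\in\cP^\circ$. Let $a_*\in\cU^n$ be a zero of $f_*$ at which the Jacobian has rank $c$. After permuting coordinates, the minor formed with the first $c$ variables has absolute value $J\in(0,1]$ at $a_*$. We write points of $R^n$ as $x=(y,w)$ with $y\in R^c$. We fix a radius $\rho_0<J^2$ such that
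$$V=\{x\in R^n;\ |x-a_*|_p\le\rho_0\}\subset\cU^n,$$
and we set $\cN=\{f\in\cP;\ |f-f_*|_p\le J\rho_0\}$.

Let $f\in\cN$ and $x\in V$. The same minor of $f$ has absolute value $J$ at $x$, and $|f(x)|_p\le\rho_0<J^2$. By Hensel's Lemma, $f$ has a zero in $R^n$ within distance $|f(x)|_p/J$ of $x$. Hence
\begin{equation}\label{eq:hensel}
\dist(x,X_f)\le|f(x)|_p/J.
\end{equation}
On taking $x=a_*$, we also see that $f$ has a zero in $V$.

For $x=(y,w)$ and $x'=(y',w')$ in $V$, Taylor expansion gives
\begin{equation}\label{eq:taylor}
J|y-y'|_p\le\max\{|f(x)-f(x')|_p,\,|w-w'|_p\}.
\end{equation}
Indeed, if $y\neq y'$, the term that is linear in $y'-y$ has norm at least $J|y-y'|_p$. The terms of higher order in $y'-y$ are strictly smaller, and all remaining terms have norm at most $|w-w'|_p$.

\begin{proposition}\label{prop:full}
Let $0<\lambda_1<\lambda_0$. For almost all $f\in\cN$ there are infinitely many CM points $x\in V$ with $0<|f(x)|_p\le D(x)^{-\lambda_1}$.
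\end{proposition}

\begin{proof}
Let $\cN_0\subset\cN$ be any ball, say of radius $\delta$ with center $f_0$, and let $\mu$ be the Haar measure scaled so that $\mu(\cN_0)=1$. We will show that the $f$ with the desired property have $\mu$-measure at least
$$\gamma=\tfrac13\,2^{-n}(J/p)^{2c}.$$
As $\gamma$ does not depend on $\cN_0$, the Lebesgue Density Theorem then implies the proposition.

Let $a\in V$ be a zero of $f_0$. We apply Lemma \ref{lem:net} to the balls of radius $\delta$ around the coordinates of $a$. For all small $r$ we obtain a set $\Sigma\subset V$ of CM points within distance $\delta$ of $a$. Its elements have mutual distances greater than $r$, and
\begin{equation}\label{eq:Sigma}
\#\Sigma\ge2^{-n}(\delta/r)^{2n},\qquad D(x)\le Cr^{-4/3}\quad\text{for }x\in\Sigma.
\end{equation}
Here $C$ is independent of $r$.

Let $\epsilon$ be the largest integer power of $p$ with
\begin{equation}\label{eq:eps}
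\epsilon\le J\delta(r/\delta)^{n/c}.
\end{equation}
Note that $\epsilon\le Jr$. For $x\in\Sigma$ we put $A_x=\{f\in\cN_0;\ |f(x)|_p\le\epsilon\}$. We have $|f_0(x)|_p\le\delta$, so varying the constant terms shows $\mu(A_x)=(\epsilon/\delta)^{2c}$. Therefore
$$S=\sum_{x\in\Sigma}\mu(A_x)\ge3\gamma.$$

We claim that for small $r$ and all $x\in\Sigma$,
\begin{equation}\label{eq:overlap}
\sum_{x'\in\Sigma\ssm\{x\}}\mu(A_x\cap A_{x'})\le2\mu(A_x).
\end{equation}
If $c=n$, then (\ref{eq:taylor}) gives $|f(x)-f(x')|_p>Jr\ge\epsilon$, and the $A_x$ are pairwise disjoint. So let us assume $c<n$.

Let $x'\neq x$ and $\rho=|x-x'|_p$, so $r<\rho\le\delta$. We put $h=f-f_0$. The additive map
$$h\mapsto(h(x),\,h(x')-h(x))$$
sends the ball of radius $\delta$ around $0$ in $\cP$ onto the product of the balls of radii $\delta$ and $\delta\rho$ around $0$ in $R^c$. Indeed, the constant and linear terms of $h$ already fill this product, since all $d_i\ge1$. The two components are thus independent and uniformly distributed. It follows that
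\begin{equation}\label{eq:pair}
\mu(A_x\cap A_{x'})\le\mu(A_x)\left(\frac{\epsilon}{\delta\rho}\right)^{2c}.
\end{equation}
Moreover, $A_x\cap A_{x'}$ is empty unless $|f_0(x')-f_0(x)|_p\le\max\{\epsilon,\delta\rho\}$.

First we fix $\rho$ with $\delta\rho\ge r$ and count the $x'=(y',w')$ at distance $\rho$ from $x$ for which $A_x\cap A_{x'}\neq\emptyset$. The component $w'$ lies in one of $(\rho/r)^{2(n-c)}$ balls of radius $r$. Once this ball is chosen, (\ref{eq:taylor}) applied to $f_0$ confines $y'$ to a ball of radius $\delta\rho/J$. Hence there are at most $(\rho/r)^{2(n-c)}(\delta\rho/(Jr))^{2c}$ such points. By (\ref{eq:pair}) and (\ref{eq:eps}), they contribute at most
$$\mu(A_x)\left(\frac\rho r\right)^{2(n-c)}\left(\frac{\epsilon}{Jr}\right)^{2c}\le\mu(A_x)\left(\frac\rho\delta\right)^{2(n-c)}$$
to (\ref{eq:overlap}). The sum of these bounds over all $\rho\le\delta$ is at most $\frac43\mu(A_x)$.

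There remain the $x'$ with $\delta\rho<r$. There are at most $\delta^{-2n}$ of them, and each contributes at most $\mu(A_x)(\epsilon/(\delta r))^{2c}$. Since $c<n$, we have $\epsilon/r\to0$ as $r\to0$. Our claim (\ref{eq:overlap}) follows.

The Cauchy--Schwarz Inequality now yields
$$\mu\Big(\bigcup_{x\in\Sigma}A_x\Big)\ge\frac{S^2}{\sum_{x,x'\in\Sigma}\mu(A_x\cap A_{x'})}\ge\frac S3\ge\gamma.$$
So the $f$ that lie in this union for infinitely many $r$ form a set of $\mu$-measure at least $\gamma$. We remove from it the null set of those $f$ that vanish at some CM point.

As $4\lambda_1/3<n/c$, the bounds (\ref{eq:Sigma}) and (\ref{eq:eps}) give $\epsilon\le D(x)^{-\lambda_1}$ for all $x\in\Sigma$ if $r$ is small. Each remaining $f$ thus satisfies $0<|f(x)|_p\le\epsilon\le D(x)^{-\lambda_1}$ for some $x\in\Sigma$, for infinitely many $r$. Infinitely many different $x$ must occur because $\epsilon\to0$.
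\end{proof}

We use the following case of the Mass Transference Principle, Theorem 3 \cite{BV}. Here $\mathcal H^s$ denotes Hausdorff measure, and radii may be arbitrary positive numbers.

\begin{theorem}[Beresnevich--Velani]\label{thm:mtp}
Let $M$ be a ball in $R^c$ and $0<s<2c$. Suppose that $t_1,t_2,\ldots\in M$ and that $r_1,r_2,\ldots>0$ tend to $0$. Assume that almost all $t\in M$ satisfy $|t-t_i|_p\le r_i^{s/(2c)}$ for infinitely many $i$. Then the set of $t\in M$ with $|t-t_i|_p\le r_i$ for infinitely many $i$ has infinite $\mathcal H^s$-measure.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
If $\lambda>\lambda_0$, the bound in Lemma \ref{lem:upper} is less than $2N$. So $\lambda(X_f)\le\lambda_0$ for almost all $f\in\cP$. Proposition \ref{prop:full} and (\ref{eq:hensel}) show $\lambda(X_f)\ge\lambda_0$ for almost all $f\in\cN$. Countably many sets $\cN$ cover $\cP^\circ$, and (i) follows.

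The upper bound in (ii) is Lemma \ref{lem:upper}. For the lower bound, let $0<\lambda_1<\lambda_0\le\lambda$ and put $s=2c\lambda_1/\lambda$. We write $\cN=\cN'\times M$ according to $f=g+t$, and we set
$$E=\{f\in\cN;\ \lambda(X_f)\ge\lambda\},\qquad E_g=\{t\in M;\ g+t\in E\}.$$

By Proposition \ref{prop:full} and Fubini's Theorem, almost every $g\in\cN'$ has the following property. Almost all $t\in M$ satisfy $|t+g(x)|_p\le D(x)^{-\lambda_1}$ for infinitely many CM points $x\in V$. If $D(x)$ is large, this inequality forces $-g(x)\in M$. So Theorem \ref{thm:mtp} applies to the centers $-g(x)$ that lie in $M$ and to the radii $D(x)^{-\lambda}$. We discard the countably many values $t=-g(x)$ and use (\ref{eq:hensel}) to find $\mathcal H^s(E_g)=\infty$.

Suppose now that $\mathcal H^{2N-2c+s}(E)=0$. For each $k\in\IN$ we cover $E$ by balls $B_{k,i}$ of radii $r_{k,i}$ with $\sum_ir_{k,i}^{2N-2c+s}\le2^{-k}$. Let $\sigma_k(g)$ be the sum of $r_{k,i}^s$ over those $i$ for which $g$ lies in the projection of $B_{k,i}$. This projection has measure $r_{k,i}^{2N-2c}$, so $\int\sigma_k\le2^{-k}$. Hence $\sigma_k(g)\to0$ for almost all $g$, and then $\mathcal H^s(E_g)=0$. This contradicts the previous paragraph.

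So $E$ has dimension at least $2N-2c+2c\lambda_1/\lambda$. Letting $\lambda_1$ tend to $\lambda_0$ gives $2N-2c+3n/(2\lambda)$.
\end{proof}

\end{document}
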